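# THE NUMBER OF INFINITE HOMOGENEOUS BIPARTITE GRAPHS WITH UNEQUAL SIDES

Claude

*Autonomous unpublished manuscript*

**ABSTRACT.** For all infinite cardinals $\kappa<\lambda$ we determine, in ZFC, the number of isomorphism types of homogeneous bipartite graphs, neither complete nor empty, whose sides have sizes $\kappa$ and $\lambda$. The number is $0$ if $\lambda>2^\kappa$. It is $1$ if $\kappa=\aleph_0$ and $\lambda$ is below the pseudointersection number $\mathfrak p$. In every other case it is $2^\lambda$. This completes results of Goldstern, Grossberg and Kojman and of Kojman and Shelah, and gives a characterization of $\mathfrak p$.

## §0. Introduction

A bipartite graph is *homogeneous* if each side-preserving isomorphism between finite induced subgraphs is the restriction of an automorphism. Such a graph is complete, empty, a perfect matching, the complement of a perfect matching, or random [GGK, §1]. Only the last class is hard to count, and it has just one countable member.

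Goldstern, Grossberg and Kojman [GGK] call a homogeneous bipartite graph a $(\kappa,\lambda)$ *saS graph* if it is neither complete nor empty and its left and right sides have sizes $\kappa<\lambda$. They showed that, for infinite $\kappa$, these exist exactly when $\lambda\le 2^\kappa$. They obtained $2^{\kappa^+}$ types of $(\kappa,\kappa^+)$ saS graphs from $2^\kappa<2^{\kappa^+}$. From Martin's Axiom they deduced that the $(\aleph_0,\lambda)$ saS graph is unique for uncountable $\lambda<2^{\aleph_0}$. Kojman and Shelah [KS] then proved in ZFC that there are $2^{2^{\aleph_0}}$ types of $(\aleph_0,2^{\aleph_0})$ saS graphs.

Both lower bounds come from counting: there are more graphs on a fixed left side than permutations of that side. This method says nothing when $2^\kappa=2^\lambda$. For instance, none of these theorems gives the number of $(\aleph_0,\aleph_1)$ saS graphs after $\aleph_2$ Cohen reals are added to a model of GCH.

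We compute the number in all cases. For infinite $\kappa\le\lambda$, let $I(\kappa,\lambda)$ be the number of isomorphism types of homogeneous random bipartite graphs with left side of size $\kappa$ and right side of size $\lambda$. If $\kappa<\lambda$, then by the classification above this is the number of $(\kappa,\lambda)$ saS graphs.

**0.1 Theorem:** *For all infinite cardinals $\kappa\le\lambda$,*
$$
I(\kappa,\lambda)=\begin{cases}
0 & \text{if } \lambda>2^\kappa,\\
1 & \text{if } \kappa=\aleph_0 \text{ and } \lambda<\mathfrak p,\\
2^\lambda & \text{otherwise.}
\end{cases}
$$

**0.2 Corollary:** *$\mathfrak p$ is the least $\lambda$ for which two non-isomorphic $(\aleph_0,\lambda)$ saS graphs exist. The number of $(\aleph_0,\aleph_1)$ saS graphs is $1$ if $\mathfrak p>\aleph_1$, and is $2^{\aleph_1}$ if $\mathfrak p=\aleph_1$.*

The threshold has a precedent in topology. The cube $2^\lambda$ is countable dense homogeneous if and only if $\lambda<\mathfrak p$, by Steprāns and Zhou [SZ] and Hrušák and Zamora Avilés [HZ]. The left side of an $(\aleph_0,\lambda)$ saS graph can be viewed as a countable dense subset of $2^\lambda$, and we borrow from this setting the idea of destroying convergent sequences by a family with no pseudointersection. Here we need in addition to make the graphs homogeneous, and to tell continuum many of them apart.

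Section 1 gives a construction of homogeneous graphs with two kinds of control: some neighborhoods are partly prescribed, and all neighborhoods obey a given restriction. In Section 2 we use it to code an arbitrary linear order of size $\kappa$ when $\kappa$ is uncountable. In Section 3 we use it to code an arbitrary real when $\kappa=\aleph_0$ and $\lambda\ge\mathfrak p$. Section 4 treats $\lambda<\mathfrak p$. The proof there is the one in [GGK, §3], with the added observation that the partial order involved is $\sigma$-centered.

**0.3 NOTATION:**

(1) A bipartite graph is written $\Gamma=\langle L,R,E\rangle$, with left side $L$ and right side $R$. The set of neighbors of a vertex $v$ is $\Gamma(v)$. All isomorphisms, total or partial, preserve sides.

(2) $\Gamma$ is *random* if both sides are infinite and, whenever $P,Q$ are disjoint finite subsets of one side, infinitely many vertices of the other side are adjacent to all of $P$ and to none of $Q$. In a random graph distinct vertices have distinct sets of neighbors.

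(3) A *cell* of a finite list $N_0,\dots,N_{m-1}$ of subsets of $L$ is an intersection $\bigcap_{i<m}N_i'$, where each $N_i'$ is $N_i$ or $L\setminus N_i$.

(4) A *pseudointersection* of $\mathcal T\subseteq\mathcal P(\omega)$ is an infinite $M\subseteq\omega$ such that $M\setminus T$ is finite for all $T\in\mathcal T$. The cardinal $\mathfrak p$ is the least size of a family which has no pseudointersection although each finite subfamily has infinite intersection. One has $\aleph_1\le\mathfrak p\le2^{\aleph_0}$.

(5) In a partial order, larger conditions are stronger. A partial order is *$\sigma$-centered* if it is a union of countably many sets, in each of which any finitely many elements have a common upper bound in the partial order.

We shall use two classical results.

**0.4 Theorem** (Bell [B]): *Given fewer than $\mathfrak p$ dense subsets of a $\sigma$-centered partial order, some filter meets them all.*

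**0.5 Fact** (see [EK]): *Let $\kappa$ be infinite, let $|\Lambda|\le2^\kappa$, and let $1\le|V_z|\le\kappa$ for $z\in\Lambda$. There are functions $h_z:\kappa\to V_z$ with the following property. For every finite $K\subseteq\Lambda$ and every choice of $v_z\in V_z$ $(z\in K)$, there are $\kappa$ many $j$ such that $h_z(j)=v_z$ for all $z\in K$.*

*Proof:* We may assume $V_z=\kappa$ and $\Lambda\subseteq\mathcal P(\kappa)$. Replace the domain $\kappa$ by the set of triples $(d,\varphi,\beta)$, where $d\subseteq\kappa$ is finite, $\varphi:\mathcal P(d)\to\kappa$ and $\beta<\kappa$. Put $h_z(d,\varphi,\beta)=\varphi(z\cap d)$. Given $K$, take $d$ so that the sets $z\cap d$ $(z\in K)$ are distinct, take $\varphi$ with $\varphi(z\cap d)=v_z$, and let $\beta$ vary. ∎

## §1. Which Homogeneous Bipartite Graphs Can Be Built?

Fix an infinite cardinal $\kappa$ and put $W=\kappa\times\kappa\times\omega$. The *level* of $(\alpha,j,n)\in W$ is $\alpha$. The sets $\{\alpha\}\times\{j\}\times\omega$ are called *blocks*.

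**1.1 Definition:** A *palette* is a pair $(U,\mathcal C)$ such that $U$ is infinite, $\mathcal C\subseteq\mathcal P(U)$, $|U|,|\mathcal C|\le\kappa$, and every $u\in U$ lies inside some member of $\mathcal C$ and outside another. Members of $\mathcal C$ are called *colors*.

A *prescription* is a partial function from $W$ to $\mathcal C$. A family of prescriptions $\langle e_a:a\in A\rangle$ is *sparse* if for any finitely many of them there is a level on which they are all nowhere defined.

**1.2 Theorem:** *Let $(U,\mathcal C)$ be a palette and let $\langle e_a:a\in A\rangle$ be sparse, where $\kappa\le|A|=\lambda\le2^\kappa$. Put $L=W\times U$. There is a homogeneous random bipartite graph $\Gamma=\langle L,R,E\rangle$ with $A\subseteq R$ and $|R|=\lambda$, together with functions $f_y:W\to\mathcal C$ and finite sets $F_y\subseteq U$ $(y\in R)$, such that:*

(1) *for all $y\in R$, $w\in W$ and $u\in U\setminus F_y$,*
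$$(w,u)\in\Gamma(y)\iff u\in f_y(w);$$

(2) *for $a\in A$, the set $F_a$ is empty and $f_a$ extends $e_a$;*

(3) *for every $B\subseteq A$ of size $\lambda$ there is $R_B\subseteq R$ with $R_B\cap A=B$ such that the subgraph induced on $L\cup R_B$ is homogeneous and random.*

The plan is to attach a symbol to each potential partial automorphism, and to generate $R$ freely from $A$ by these symbols. Each symbol is realized first as a permutation of $W$ respecting the functions $f_y$. It is then realized as a permutation of $L$, after a correction on finitely many of the sets $W\times\{u\}$. Adjoining automorphisms freely, and finding them by matching cells, are ideas from [KS]. The new points are the restriction (1) and its compatibility with the prescriptions (2).

*Proof of 1.2:* The proof has four steps.

**Step 1: the right side.** We define increasing sets $R_n$ of vertices and $S_n$ of symbols, and for $s\in S_n$ a partial injection $t_s^n$ from $R_n$ to itself. Start with $R_0=A$ and $S_0=\emptyset$.

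To get $S_{n+1}$, add to $S_n$ one new symbol $s$ for each pair $(p_s,q_s)$, where $p_s$ is a finite partial injection from $R_n$ to itself and $q_s$ is a finite partial injection from $L$ to itself. For a new symbol put $t_s^n=p_s$. Then, for every $s\in S_{n+1}$:

- for each $y\in R_n\setminus\operatorname{dom}t_s^n$, create a vertex $s^+y$ and let $t_s^{n+1}(y)=s^+y$;
- for each $y\in R_n\setminus\operatorname{ran}t_s^n$, create a vertex $s^-y$ and let $t_s^{n+1}(s^-y)=y$.

On $\operatorname{dom}t_s^n$ let $t_s^{n+1}$ agree with $t_s^n$. All created objects are new and distinct. Let $R_{n+1}$ consist of $R_n$ and the vertices just created.

Put $R=\bigcup_nR_n$ and $S=\bigcup_nS_n$. Both have size $\lambda$. For each $s$, the union $t_s$ of the maps $t_s^n$ is a permutation of $R$, and
$$
t_s(y)=z\iff (y,z)\in p_s,\ \text{ or }\ z=s^+y,\ \text{ or }\ y=s^-z. \tag{$*$}
$$

A vertex first appearing in $R_n$ has *rank* $2n$. A symbol first appearing in $S_{n+1}$ has rank $2n+1$. The *parents* of $s^\pm y$ are $s$ and $y$. The parents of $s$ are the members of $\operatorname{dom}p_s\cup\operatorname{ran}p_s$. Members of $A$ have no parents.

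Call $K\subseteq R\cup S$ *closed* if it contains the parents of its members. Each object has finitely many parents, all of smaller rank. Hence a finite set has a finite closure.

**Step 2: the functions $f_y$.** Fix $c^*\in\mathcal C$. For $a\in A$, let $V_a$ be the set of functions $\omega\to\mathcal C$ that are eventually equal to $c^*$. For $s\in S$, let $V_s$ consist of the permutations of $\omega$ that move only finitely many points, together with an extra element $\bot$. Take functions $h_z:\kappa\to V_z$ $(z\in A\cup S)$ as in 0.5.

By recursion on rank we define $f_y:W\to\mathcal C$ and permutations $\pi_s$ of $W$, subject to the following rules.

(a) For $a\in A$, let $f_a(\alpha,j,n)$ be $e_a(\alpha,j,n)$ if this is defined, and $h_a(j)(n)$ otherwise.

(b) $f_{s^+y}=f_y\circ\pi_s^{-1}$ and $f_{s^-y}=f_y\circ\pi_s$.

(c) Call the block $\{\alpha\}\times\{j\}\times\omega$ *$s$-good* if $h_s(j)$ is a permutation $\tau$ and
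$$f_z(\alpha,j,\tau(n))=f_y(\alpha,j,n)\quad\text{for all }(y,z)\in p_s\text{ and }n<\omega.$$
On an $s$-good block, $\pi_s(\alpha,j,n)=(\alpha,j,\tau(n))$.

(d) $f_z\circ\pi_s=f_y$ for all $(y,z)\in p_s$.

The only difficulty is to achieve (d) outside the $s$-good blocks. The next claim provides the room for this.

**1.3 Claim:** *Let $K$ be finite and closed, and suppose that $f_y$ and $\pi_s$ have been defined according to (a)–(d) for the members of $K$. Let $s^*\in S\setminus K$ and $\gamma:K\cap R\to\mathcal C$. Then there are $\kappa$ many $w=(\alpha,j,n)$ such that $h_{s^*}(j)=\bot$ and $f_y(w)=\gamma(y)$ for all $y\in K\cap R$.*

*Proof:* Put $Y=K\cap R$. List without repetition all functions from $Y$ to $\operatorname{ran}\gamma$ as $v_0,\dots,v_{k-1}$. For $y\in Y$ define $g_y(n)=v_n(y)$ if $n<k$, and $g_y(n)=c^*$ otherwise.

For $s\in K\cap S$, extend the partial injection $t_s\cap(Y\times Y)$ to a permutation $\sigma_s$ of the finite set $Y$. Define a permutation $\tau_s$ of $\omega$ by $v_{\tau_s(n)}=v_n\circ\sigma_s^{-1}$ for $n<k$, and $\tau_s(n)=n$ for $n\ge k$. Then
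$$
g_z\circ\tau_s=g_y\qquad\text{whenever }y,z\in Y\text{ and }t_s(y)=z. \tag{$**$}
$$

By sparseness, choose a level $\alpha$ on which no $e_a$ with $a\in K\cap A$ is defined. By 0.5 there are $\kappa$ many $j$ such that
$$h_a(j)=g_a\ \ (a\in K\cap A),\qquad h_s(j)=\tau_s\ \ (s\in K\cap S),\qquad h_{s^*}(j)=\bot.$$
Fix such a $j$. We check by induction on rank within $K$ that, for all $n$,
$$f_y(\alpha,j,n)=g_y(n)\qquad\text{and}\qquad\pi_s(\alpha,j,n)=(\alpha,j,\tau_s(n)).$$

For a member of $A$ this is (a). For a symbol $s$, the parents of $s$ lie in $Y$, so the induction hypothesis and $(**)$ show that the block is $s$-good. Thus (c) applies. For $z=s^+y$, rule (b) and $(**)$ give
$$f_z(\alpha,j,n)=g_y(\tau_s^{-1}(n))=g_z(n).$$
For $z=s^-y$ we have $t_s(z)=y$, and they give $f_z(\alpha,j,n)=g_y(\tau_s(n))=g_z(n)$.

Now take $n$ with $v_n=\gamma$. The point $(\alpha,j,n)$ is as required. ∎

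Suppose that everything of rank below that of $s$ has been defined, and write $p_s=\{(y_i,z_i):i<m\}$. Let $D$ be the union of the blocks that are not $s$-good. It includes every block with $h_s(j)=\bot$. Apply 1.3 with $s^*=s$ and with $K$ the closure of the set of parents of $s$. We find that for each $\bar c\in\mathcal C^m$, both
$$\{w\in D:(\forall i<m)\ f_{y_i}(w)=c_i\}\quad\text{and}\quad\{w\in D:(\forall i<m)\ f_{z_i}(w)=c_i\}$$
have size $\kappa$. As $\bar c$ varies, the sets of either kind partition $D$. Let $\pi_s$ map the first set bijectively onto the second for each $\bar c$, and define it outside $D$ by (c). Then (d) holds, and the recursion goes through.

Once the recursion is finished, 1.3 applies to every finite closed set, and yields:

**1.4 Fact:** *For distinct $y_0,\dots,y_{m-1}\in R$ and arbitrary colors $c_0,\dots,c_{m-1}$, there are $\kappa$ many $w\in W$ with $f_{y_i}(w)=c_i$ for all $i<m$.*

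**Step 3: the edges.** Again by recursion on rank, we define sets $N_y\subseteq L$, permutations $\Phi_s$ of $L$, and finite sets $F_y,F_s\subseteq U$, such that:

(i) $(w,u)\in N_y\iff u\in f_y(w)$, whenever $u\notin F_y$;

(ii) $\Phi_s(w,u)=(\pi_s(w),u)$, whenever $u\notin F_s$;

(iii) $\Phi_s[N_y]=N_z$ for all $(y,z)\in p_s$.

By 1.4 and the definition of a palette, (i) has the following consequence:

(iv) if $y_0,\dots,y_{m-1}$ are distinct and $u\notin\bigcup_{i<m}F_{y_i}$, then each cell of $N_{y_0},\dots,N_{y_{m-1}}$ meets $W\times\{u\}$ in $\kappa$ points.

For $a\in A$, put $F_a=\emptyset$ and define $N_a$ by (i).

For $z=s^\pm y$, put $N_z=\Phi_s^{\pm1}[N_y]$ and $F_z=F_s\cup F_y$. Then (i) for $z$ follows from (i) for $y$, (ii) and (b).

Now consider a symbol $s$, with $p_s=\{(y_i,z_i):i<m\}$. Call $s$ *consistent* if
$$x\in N_{y_i}\iff q_s(x)\in N_{z_i}\qquad\text{for all }x\in\operatorname{dom}q_s\text{ and }i<m.$$
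Let $q=q_s$ if $s$ is consistent, and $q=\emptyset$ otherwise. Choose a finite $F_s\subseteq U$ which properly contains $\bigcup_{i<m}(F_{y_i}\cup F_{z_i})$ and satisfies $\operatorname{dom}q\cup\operatorname{ran}q\subseteq W\times F_s$.

Outside $W\times F_s$, define $\Phi_s$ by (ii). There it carries $N_{y_i}$ onto $N_{z_i}$, by (i) and (d). Inside $W\times F_s$, all cells of $N_{y_0},\dots,N_{y_{m-1}}$ and all cells of $N_{z_0},\dots,N_{z_{m-1}}$ have size $\kappa$, by (iv). The finite map $q$ sends points of each cell of the first list into the corresponding cell of the second. So $q$ extends to a permutation of $W\times F_s$ taking each cell onto the corresponding one. This completes the definition of $\Phi_s$, and (iii) holds.

Define $\Gamma$ by $\Gamma(y)=N_y$. Clauses (1) and (2) of the theorem hold. By $(*)$ we have $\Phi_s[N_y]=N_{t_s(y)}$ for every $y\in R$. Therefore $\Phi_s\cup t_s$ is an automorphism of $\Gamma$. If $s$ is consistent, it extends $q_s\cup p_s$.

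**Step 4: homogeneity and randomness.** The *support* of $z\in R\cup S$ is the set of members of $A$ in the closure of $\{z\}$. Given $B\subseteq A$ of size $\lambda$, let $R_B$ be the set of vertices in $R$ whose support is contained in $B$. Then $R_B\cap A=B$ and $R_A=R$. It remains to show that the subgraph $\Gamma_B$ induced on $L\cup R_B$ is homogeneous and random.

A finite partial automorphism of $\Gamma_B$ has the form $q_s\cup p_s$ for a consistent symbol $s$ whose support is contained in $B$. Suppose $t_s(y)=z$. In the first case of $(*)$, both $y$ and $z$ belong to $R_B$. In the other two cases, the support of one of them is the union of the support of the other and the support of $s$. So always $y\in R_B\iff z\in R_B$. Hence $\Phi_s\cup t_s$ restricts to an automorphism of $\Gamma_B$, which proves homogeneity.

By (iv), the condition for randomness holds for finite subsets of $R_B$. Let $P,Q\subseteq L$ be finite and disjoint, and let $y_0,\dots,y_{m-1}\in R_B$ be distinct, with $m\ge1$. By (iv), choose $P'\subseteq\bigcap_iN_{y_i}$ and $Q'\subseteq L\setminus\bigcup_iN_{y_i}$ with $|P'|=|P|$ and $|Q'|=|Q|$. Some automorphism of $\Gamma_B$ takes $P'$ to $P$ and $Q'$ to $Q$. It takes the $y_i$ to $m$ vertices adjacent to all of $P$ and to none of $Q$. Since $m$ is arbitrary, $\Gamma_B$ is random. ∎ 1.2

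We can now apply the counting argument of [GGK] and [KS] throughout its natural range.

**1.5 Corollary:** *Let $\kappa\le\lambda\le2^\kappa$. Then $1\le I(\kappa,\lambda)\le2^\lambda$. If $2^\kappa<2^\lambda$, then $I(\kappa,\lambda)=2^\lambda$.*

*Proof:* There are only $2^\lambda$ graphs on a fixed set of $\lambda$ vertices, which gives the upper bound. Apply 1.2 with $U=\omega$, $\mathcal C=\{\emptyset,U\}$ and $\lambda$ empty prescriptions. The families $\{\Gamma(y):y\in R_B\}$, for the $2^\lambda$ sets $B\subseteq A$ of size $\lambda$, are pairwise distinct. If $\Gamma_B\cong\Gamma_{B'}$, then a permutation of $L$ carries the family of $B$ onto that of $B'$. So each isomorphism type occurs for at most $2^\kappa$ sets $B$. ∎

To obtain $I(\kappa,\lambda)=2^\lambda$ it is therefore enough to prove $I(\kappa,\lambda)\ge2^\kappa$. We do this in the next two sections.

## §2. The number of $(\kappa,\lambda)$ saS graphs for uncountable $\kappa$

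Throughout this section $\aleph_1\le\kappa\le\lambda\le2^\kappa$. We attach a partial order to each bipartite graph, and show that for homogeneous graphs it can encode any linear order of size $\kappa$.

**2.1 Definition:** Let $\Gamma=\langle L,R,E\rangle$. An infinite set $Z\subseteq L$ *converges to* $X\subseteq R$ if, for every $y\in R$, the equivalence
$$x\in\Gamma(y)\iff y\in X$$
holds for all but finitely many $x\in Z$. Let $\operatorname{Lim}(\Gamma)$ be the set of all $X$ to which some *uncountable* set converges, ordered by inclusion.

Isomorphic graphs have isomorphic partial orders $\operatorname{Lim}$. An infinite set has at most one limit, and passes it on to its infinite subsets. Say that $y$ *splits* $Z$ if $Z\cap\Gamma(y)$ and $Z\setminus\Gamma(y)$ are both infinite. A convergent set is split by no vertex.

**2.2 Theorem:** *For every linear order $J$ of size $\kappa$ there is a homogeneous random bipartite graph $\Gamma$, with sides of sizes $\kappa$ and $\lambda$, such that $\operatorname{Lim}(\Gamma)$ is a disjoint union of $\kappa$ mutually incomparable copies of $J$.*

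*Proof:* Let $U=J\times\omega_1$. The colors are $\emptyset$, $U$, and the sets
$$c_i=\{i'\in J:i'\ge i\}\times\omega_1\qquad(i\in J).$$
Well-order $W$ lexicographically. For all $v\le v'$ in $W$ and all colors $c,c'$, take the prescription $e$ with domain $\{w:w\le v'\}$ given by
$$e(w)=c\ \text{ if } w<v,\qquad e(w)=c'\ \text{ if } v\le w\le v'.$$
There are $\kappa$ of these. Add empty prescriptions to obtain a family indexed by a set $A$ of size $\lambda$. The levels met by each domain are bounded in $\kappa$, so the family is sparse. Let $\Gamma$ be given by 1.2. We write its left vertices as $(w,i,\xi)$.

For $w\in W$ and $i\in J$ put
$$X_{w,i}=\{y\in R:\{i\}\times\omega_1\subseteq f_y(w)\}.$$
Each color contains $\{i\}\times\omega_1$ or is disjoint from it. So by 1.2(1), the set $Z_{w,i}=\{(w,i,\xi):\xi<\omega_1\}$ converges to $X_{w,i}$.

We claim that $\operatorname{Lim}(\Gamma)$ has no other members. Suppose that an uncountable $Z$ converges to $X$. If $Z$ meets some $Z_{w,i}$ in an infinite set, then $X=X_{w,i}$. Otherwise the projection $Z^*$ of $Z$ to $W\times J$ is uncountable. In each of the two possible cases we find a member of $A$ that splits $Z$, which is a contradiction.

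*Case 1: the projection of $Z^*$ to $W$ is uncountable.* Let $v$ and $v'$ be the elements of this projection in positions $\omega$ and $\omega+\omega$. By 1.2(2), the vertex whose prescription is given by $v$, $v'$, $c=U$ and $c'=\emptyset$ splits $Z$.

*Case 2: for some $w$, the set $J'=\{i:(w,i)\in Z^*\}$ is uncountable.* For each $n<\omega$, at most one member of $J'$ has exactly $n$ predecessors in $J'$, and at most one has exactly $n$ successors. So some $i\in J'$ has infinitely many of each. A vertex whose prescription has value $c_i$ at $w$ splits $Z$.

Finally,
$$X_{w,i}\subseteq X_{w',i'}\iff w=w'\text{ and }i\le i'.$$
The implication from right to left holds because the colors are upward closed in the coordinate $J$. If $w=w'$ and $i>i'$, a vertex prescribed to have value $c_i$ at $w$ belongs to $X_{w,i}\setminus X_{w',i'}$. If $w\ne w'$, some prescription has value $U$ at $w$ and $\emptyset$ at $w'$: take $v=v'=\max(w,w')$ and suitable $c,c'$. Its vertex belongs to $X_{w,i}\setminus X_{w',i'}$. ∎

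**2.3 Corollary:** *If $\aleph_1\le\kappa\le\lambda\le2^\kappa$, then $I(\kappa,\lambda)=2^\lambda$.*

*Proof:* In 2.2, every maximal chain of $\operatorname{Lim}(\Gamma)$ is isomorphic to $J$. So non-isomorphic orders give non-isomorphic graphs.

It is well known that there are $2^\kappa$ types of linear orders of size $\kappa$. For example, given $\eta:\kappa\to\{2,3\}$, take the ordered sum $\sum_{\alpha<\kappa}(\mathbb Q+\eta(\alpha))$. Its maximal finite convex subsets with more than one point are arranged in order type $\kappa$, and their sizes recover $\eta$.

Thus $I(\kappa,\lambda)\ge2^\kappa$. Now use 1.5. ∎

## §3. The number of $(\aleph_0,\lambda)$ saS graphs for $\lambda\ge\mathfrak p$

In this section $\kappa=\aleph_0$ and $\mathfrak p\le\lambda\le2^{\aleph_0}$. The left side has no uncountable subsets, so we need another invariant. It will be a real number.

**3.1 Definition:** Let $\Gamma=\langle L,R,E\rangle$, with $L$ infinite. A pair $(m,n)$ of positive integers is *admissible* if there are pairwise disjoint $n$-element sets $Z_k\subseteq L$ $(k<\omega)$ such that every $y\in R$ satisfies
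$$|\Gamma(y)\cap Z_k|\le m\quad\text{for all but finitely many }k.$$
Put
$$\rho(\Gamma)=\inf\{m/n:(m,n)\text{ is admissible}\}.$$

The pair $(1,1)$ is always admissible, so $\rho(\Gamma)\in[0,1]$. Clearly $\rho$ is an isomorphism invariant. The palette will bound it from above, and the prescriptions will bound it from below.

Fix a family $\mathcal T$ of $\mathfrak p$ infinite subsets of $\omega$ which has no pseudointersection and is closed under finite intersections. We may assume that it contains all cofinite sets.

**3.2 Lemma:** *Given $\varphi_0,\dots,\varphi_{n-1}:\omega\to\omega$, there are $T\in\mathcal T$ and an infinite $M\subseteq\omega$ such that $\varphi_i(k)\notin T$ for all $i<n$ and $k\in M$.*

*Proof:* Consider one function $\varphi$ and an infinite $M\subseteq\omega$. If $\varphi[M]$ is finite, then a cofinite $T$ misses it. Otherwise $\varphi[M]\setminus T$ is infinite for some $T\in\mathcal T$, since $\varphi[M]$ is not a pseudointersection. In both cases $\varphi$ maps an infinite subset of $M$ outside $T$. Apply this to $\varphi_0,\dots,\varphi_{n-1}$ in turn, shrinking $M$ each time, and intersect the resulting members of $\mathcal T$. ∎

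**3.3 Theorem:** *For every real $r$ with $0<r<1$ there is an $(\aleph_0,\lambda)$ saS graph $\Gamma$ with $\rho(\Gamma)=r$.*

*Proof:* For $\theta$ in the circle $\mathbb R/\mathbb Z$, let $O_\theta=\{\theta+x:0<x<r\}$, an open arc of length $r$. Let $U=\mathbb Q/\mathbb Z$, and take as colors the sets $c_\theta=O_\theta\cap U$ for $\theta\in U$. This is a palette.

For $T\in\mathcal T$ and $\theta\in U$, let $e_{T,\theta}$ be the prescription with constant value $c_\theta$ whose domain consists of all points with level outside $T$. Add empty prescriptions to obtain a family indexed by a set of size $\lambda$. Finite intersections of members of $\mathcal T$ are non-empty, so the family is sparse. Let $\Gamma$ be given by 1.2.

We first show $\rho(\Gamma)\le r$. Fix $n\ge1$ and $w\in W$. List the cosets in $U$ of the subgroup of order $n$ as $H_0,H_1,\dots$, without repetition, and put $Z_k=\{w\}\times H_k$. Let $y\in R$. All but finitely many $H_k$ are disjoint from $F_y$. For these $k$, clause 1.2(1) gives
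$$|\Gamma(y)\cap Z_k|=|f_y(w)\cap H_k|\le\lceil rn\rceil,$$
because $H_k$ consists of $n$ equally spaced points and $f_y(w)$ lies in an open arc of length $r$. So $(\lceil rn\rceil,n)$ is admissible for every $n$, and $\rho(\Gamma)\le r$.

For the opposite inequality, suppose that the sets
$$Z_k=\{(w_k^i,u_k^i):i<n\}\qquad(k<\omega)$$
witness that $(m,n)$ is admissible. By 3.2 there are $T\in\mathcal T$ and an infinite $M\subseteq\omega$ such that the level of $w_k^i$ is outside $T$ for all $k\in M$ and $i<n$. The circle is compact, so after shrinking $M$ we may assume that each sequence $\langle u_k^i:k\in M\rangle$ converges to a point $u^i\in\mathbb R/\mathbb Z$.

The function $\theta\mapsto|\{i<n:u^i\in O_\theta\}|$ has mean value $rn$ on the circle. Hence it is at least $rn$ at some $\theta$. Since the arcs are open, the same is true at all nearby points, and we may take $\theta\in U$. For all large $k\in M$ there are then at least $rn$ indices $i$ with $u_k^i\in c_\theta$.

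Let $a$ be the vertex with prescription $e_{T,\theta}$. By 1.2(2) we have $F_a=\emptyset$, and $f_a(w_k^i)=c_\theta$ for $k\in M$ and $i<n$. Therefore $|\Gamma(a)\cap Z_k|\ge rn$ for infinitely many $k$. It follows that $m\ge rn$, and so $\rho(\Gamma)\ge r$. ∎

**3.4 Corollary:** *If $\mathfrak p\le\lambda\le2^{\aleph_0}$, then $I(\aleph_0,\lambda)=2^\lambda$.*

*Proof:* Theorem 3.3 gives $I(\aleph_0,\lambda)\ge2^{\aleph_0}$. Now use 1.5. ∎

## §4. The number of $(\aleph_0,\lambda)$ saS graphs for $\lambda<\mathfrak p$

It remains to prove uniqueness below $\mathfrak p$. The next lemma and the partial order that follows it are from [GGK, §3]. We include the short arguments.

For disjoint finite $P,Q\subseteq L$, write
$$\mathcal B_{P,Q}=\{y\in R:P\subseteq\Gamma(y),\ Q\cap\Gamma(y)=\emptyset\}.$$

**4.1 Lemma:** *Let $\Gamma$ be homogeneous and random, with $|L|=\aleph_0$ and $|R|=\lambda$. Then $R$ has a partition into countable sets $R_\alpha$ $(\alpha<\lambda)$, each of which meets every $\mathcal B_{P,Q}$ in an infinite set.*

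*Proof:* Fix the sizes of $P$ and $Q$. The corresponding sets $\mathcal B_{P,Q}$ are infinite, and by homogeneity they all have the same cardinality. There are countably many of them. They cover $R$, since each $\Gamma(y)$ is infinite and co-infinite. Hence each has size $\lambda$.

By a recursion of length $\lambda$, choose pairwise distinct vertices $y_{\alpha,P,Q,n}\in\mathcal B_{P,Q}$ for all $\alpha<\lambda$, all $P,Q$ and all $n<\omega$. Put $y_{\alpha,P,Q,n}$ into $R_\alpha$. Distribute the remaining vertices, giving at most one to each $R_\alpha$. ∎

**4.2 Theorem:** *If $\aleph_0\le\lambda<\mathfrak p$, then $I(\aleph_0,\lambda)=1$.*

*Proof:* Existence is given by 1.5. Let $\Gamma=\langle L,R,E\rangle$ and $\Gamma'=\langle L',R',E'\rangle$ be two such graphs, with partitions $\langle R_\alpha:\alpha<\lambda\rangle$ and $\langle R'_\alpha:\alpha<\lambda\rangle$ as in 4.1. Let $\mathbb P$ be the set of finite partial isomorphisms from $\Gamma$ to $\Gamma'$ that send vertices of $R_\alpha$ into $R'_\alpha$ for each $\alpha$. Order it by inclusion.

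We show that $\mathbb P$ is $\sigma$-centered. Let $V_\alpha$ be the countable set of finite partial injections from $R_\alpha$ to $R'_\alpha$. Since $\lambda\le2^{\aleph_0}$, we can take $h_\alpha:\omega\to V_\alpha$ as in 0.5. For $j<\omega$ and a finite partial injection $q$ from $L$ to $L'$, put
$$\mathbb P_{q,j}=\{\psi\in\mathbb P:\ \psi{\restriction}L=q\ \text{ and }\ \psi{\restriction}R_\alpha\in\{\emptyset,h_\alpha(j)\}\text{ for all }\alpha<\lambda\}.$$
These countably many sets cover $\mathbb P$, by 0.5. The union of finitely many members of $\mathbb P_{q,j}$ is an injection respecting the partitions. It preserves adjacency and non-adjacency, because any left vertex and any right vertex of its domain lie together in the domain of one of those members. So the union belongs to $\mathbb P$.

For each vertex $v$ of $\Gamma$, the set of conditions with $v$ in their domain is dense. For $v\in L$ this holds because $\Gamma'$ is random. For $v\in R_\alpha$ it holds by the choice of $R'_\alpha$. Symmetrically, for each vertex of $\Gamma'$ the set of conditions with that vertex in their range is dense. By 0.4, some filter meets these $\lambda$ dense sets. Its union is an isomorphism from $\Gamma$ onto $\Gamma'$. ∎

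*Proof of 0.1:* In a random graph, distinct right vertices have distinct sets of neighbors. Hence $I(\kappa,\lambda)=0$ if $\lambda>2^\kappa$. Assume $\lambda\le2^\kappa$. If $\kappa$ is uncountable, apply 2.3. If $\kappa=\aleph_0$, apply 3.4 when $\lambda\ge\mathfrak p$ and 4.2 when $\lambda<\mathfrak p$. ∎

Corollary 0.2 follows, since $\aleph_1\le\mathfrak p\le2^{\aleph_0}$.
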